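# A Converse Theorem for Control Contraction Metrics: Dual Lyapunov-Krasovskii Functionals for Nonlinear Tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a convex condition which is necessary and sufficient for a nonlinear control-affine system to track all of its trajectories exponentially under causal feedback. Control contraction metrics are sufficient for this property, but their necessity has been established only for special classes of systems. First, we let the inverse of the metric depend on the history of the reference, as in a dual Lyapunov-Krasovskii functional, and prove that the resulting inequality is exact. Second, on compact sets of states and inputs, we reduce the functional to finitely many polynomial matrices coupled through a filter, with no loss in decay rate. Next, for polynomial systems, we obtain a Sum-of-Squares (SOS) hierarchy which reaches every rate below the best rate of any causal controller. Finally, we show that memory is indispensable. Some globally trackable systems have no control contraction metric, and no fixed memory length suffices even in the plane.

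## I. Introduction

Feedback design for nonlinear systems is usually posed as a search for a control Lyapunov function, and this search is not convex. Density functions [1] give a convex formulation of almost-global stabilization. For tracking, a widely used convex formulation is the control contraction metric (CCM) of Manchester and Slotine [2], which builds on contraction analysis [3] and is now applied in motion planning and learning-based control [4], [5]. A CCM guarantees that every trajectory of the system can be exponentially stabilized.

It is shown in [2] that a CCM exists whenever the system is feedback linearizable. To our knowledge, the general converse has remained open, and no convex condition has been shown to be both necessary and sufficient. Converse theorems for systems without inputs [6], [7] construct the metric from the future of the flow. This does not carry over to tracking, because the controller does not know the future reference input. Finsler metrics [8], [9] enlarge the class of certificates, but lose the LMI structure.

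The purpose of this paper is to settle the converse question, using an idea of Peet [10] for delay systems. For $\dot x=Ax+Bu$, passing to the inverse $W$ of the Lyapunov matrix and setting $Z=KW$ makes synthesis affine in $(W,Z)$ [11]. Peet showed that a Lyapunov-Krasovskii functional can likewise be described through its inverse, provided the inverse lies in a class compatible with the state-space, and that this class can be searched using SOS. Our plants have no delay, so we introduce the history only in the certificate. The compatibility requirement then becomes causality.

The dual form matters here for two reasons. A dual certificate can be assembled from responses to *past* errors, so it is available to a causal controller. Also, dual certificates can be averaged together with their variables $Z$, which lets us replace the history by a finite filter.

The closest earlier result is that of Lee and Dullerud [12], who characterized stabilizability of discrete-time switched linear systems by LMIs indexed by recent modes. Our finite conditions are a continuous-time, nonlinear counterpart. Their coupling resembles the Lyapunov-Metzler inequalities of [13]. Working with closed-loop responses in place of gains is familiar from [14], [15].

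The paper is organized as follows. Sections II and III fix notation and define the problem. Sections IV and V show that the dual condition is sufficient and necessary. Section VI introduces a structured class of functionals, and Section VII proves that this class is not conservative. This is the main result, Theorem 8. Section VIII gives the SOS conditions, and Section IX shows that memory is needed.

## II. Notation

We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm, and $\mathrm{He}(M)=M+M^T$. The derivative of $W(x)$ along a vector field $g$ is $\partial_gW$. For a set $X$, let $X_b=\{x:\operatorname{dist}(x,X)\le b\}$.

Let $[q]=\{1,\dots,q\}$. A word $w$ is a finite sequence in $[q]$, of length $|w|$. The word $wa$ is $w$ followed by $a$, and $w[k]$ consists of the last $k$ letters of $w$. For $\sigma\in[q]^L$, we set $\sigma\cdot a=(\sigma a)[L]$. Thus $\sigma\cdot a$ appends $a$ and discards the oldest letter.

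## III. Exponential Tracking for Nonlinear Systems

We consider systems of the form
$$\dot x=F(x,u):=f(x)+B(x)u,\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m,\tag{1}$$
with $f$ and $B$ smooth, and write $A=\partial F/\partial x$. In dual form, a CCM of rate $\lambda\ge0$ is a $C^1$ symmetric matrix $W(x,t)$, bounded above and below by positive multiples of $I$, such that
$$\eta^T\big(\mathrm{He}(AW)+2\lambda W-\partial_tW-\partial_FW\big)\eta<0\quad\text{whenever }\eta\ne0,\ B^T\eta=0,\tag{2}$$
for all $x,u,t$.

Fix sets $S\subset\mathbb R^n$ and $U\subset\mathbb R^m$. A *reference* is a solution $r=(x^*,u^*)$ of (1) on an interval $[0,t_r]$, with $u^*$ bounded and measurable and with values in $S\times U$. Along a reference, $A$ and $B$ stand for $A(x^*(t),u^*(t))$ and $B(x^*(t))$.

A rule which assigns to each reference a function on $[0,t_r]$ is *causal* if it commutes with restriction to initial subintervals, up to null sets. References which agree on $[0,t]$ then receive the same values on $[0,t]$, and the rule extends to references on $[0,\infty)$.

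**Definition.** Let $\lambda>0$. System (1) is *$\lambda$-trackable on $S\times U$* if there exist $\epsilon>0$ and $C\ge1$ with the following property. For each $|e_0|\le\epsilon$ there is a causal rule $r\mapsto u$ for which the solution with $x(0)=x^*(0)+e_0$ satisfies
$$|x(t)-x^*(t)|+|u(t)-u^*(t)|\le Ce^{-\lambda t}|e_0|.\tag{3}$$

The definition admits dynamic, time-varying and discontinuous controllers. Lemma 2 will remove the restriction to small errors. The input term in (3) is not part of the definition in [2]. It follows from the state bound for Lipschitz static feedbacks, and Theorem 8 shows that it is redundant on compact sets when $B$ is constant.

We use the following hypothesis.

**(H)** There is a $c$ such that, for $(x,u)\in S\times U$ and $|e|+|v|\le1$, we have $\|A\|,\|B\|\le c$ and
$$|F(x+e,u+v)-F(x,u)-Ae-Bv|\le c(|e|+|v|)^2.$$

This holds whenever $S\times U$ is bounded. It holds on all of $\mathbb R^n\times\mathbb R^m$ if $B$ is constant and $f$ has bounded first and second derivatives.

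## IV. A Dual Tracking Condition

A *dual functional of rate $\lambda$* on $S\times U$ is a causal rule $r\mapsto(W,Z)$ with three properties.

1. There are constants $\alpha,\beta>0$, independent of $r$, with $\alpha I\preceq W(t)\preceq\beta I$ and $\|Z(t)\|\le\beta$.
2. $W$ is absolutely continuous, except possibly at the multiples of a fixed time $T$, where $W(t^-)\preceq W(t)=W(t^+)$.
3. For almost every $t$,
$$\mathrm{He}(AW+BZ)+2\lambda W-\dot W\preceq0.\tag{4}$$

Inequality (4) is linear in $(W,Z)$, and causality is a linear constraint. The search for a dual functional is therefore convex.

**Theorem 1.** *Suppose (H) holds and there is a dual functional of rate $\lambda>0$. Then for every $\lambda'\in(0,\lambda)$, System (1) is $\lambda'$-trackable on $S\times U$ using*
$$u=u^*+ZW^{-1}(x-x^*).$$

*Proof.* Let $e=x-x^*$, $z=W^{-1}e$, $\kappa=\beta/\alpha$ and $\mathcal V=e^TW^{-1}e$. While $(1+\kappa)|e|\le1$, we have
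$$\dot e=(AW+BZ)z+R,\qquad |R|\le c(1+\kappa)^2|e|^2.$$
Using (4), $|z|\le|e|/\alpha$ and $|e|^2\le\beta\mathcal V$, we obtain
$$\dot{\mathcal V}=z^T\big(\mathrm{He}(AW+BZ)-\dot W\big)z+2z^TR\le-2\big(\lambda-c\kappa(1+\kappa)^2|e|\big)\mathcal V.$$
At a jump of $W$, the value of $\mathcal V$ cannot increase. Hence there is an $\epsilon_1>0$ such that $|e(t)|\le\sqrt\kappa\,e^{-\lambda't}|e_0|$ for as long as $|e|\le\epsilon_1$. If $|e_0|\le\epsilon_1/(2\sqrt\kappa)$, this bound persists for all time. It gives (3) with $C=(1+\kappa)\sqrt\kappa$. ∎

Large errors are handled by a discrete version of the path of trajectories used in [2], [16].

**Lemma 2.** *Suppose (1) is $\lambda$-trackable on $S\times U$ with constant $C$. Consider the references for which $(x^*(t)+e,u^*(t)+v)\in S\times U$ whenever $|e|+|v|\le R_0$. For these references, (3) can be achieved causally, with the same $C$ and $\lambda$, whenever $C|e_0|\le R_0$.*

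*Proof.* Choose $k$ with $|e_0|/k\le\epsilon$ and let $r_0=r$. For $j=1,\dots,k$, let $r_j$ be the trajectory which tracks $r_{j-1}$ from the initial error $e_0/k$. By induction, $r_j$ differs from $r$ by at most $(j/k)Ce^{-\lambda t}|e_0|\le R_0$. It is therefore a reference, and the construction can continue. The trajectory $r_k$ starts at $x^*(0)+e_0$ and satisfies (3). A composition of causal rules is causal. ∎

## V. Necessity of the Dual Condition

In this section, we construct a dual functional from an arbitrary controller. Since the controller need not be differentiable, we use difference quotients.

**Lemma 3.** *Suppose (H) holds, (1) is $\lambda_0$-trackable on $S\times U$, and $0\le\lambda<\lambda_0$. Then there are an integer $T$, a constant $C_1$, and a causal rule $r\mapsto V$, defined for $t_r\le T$, such that $\|V\|\le C_1$ and the solution of*
$$\dot\Phi=(A+\lambda I)\Phi+BV,\qquad\Phi(0)=I,\tag{5}$$
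*satisfies $\|\Phi(T)\|\le1/4$ whenever $t_r=T$.*

*If $B$ is constant and $S\times U$ is bounded, the conclusion also holds when the input term is deleted from (3) and $u$ is merely integrable.*

*Proof.* Choose $T$ with $3\sqrt n\,Ce^{-(\lambda_0-\lambda)T}\le1/8$. Let $0<\delta\le\min(\epsilon,1/C)$. Apply the controller with $e_0$ equal to $\delta$ times each standard basis vector, obtaining trajectories $(x^i,u^i)$. Let $E$ and $V^0$ have columns $(x^i-x^*)/\delta$ and $(u^i-u^*)/\delta$. Then $E(0)=I$, both matrices have norm at most $\sqrt n\,Ce^{-\lambda_0t}$, and by (H),
$$\dot E=AE+BV^0+R,\qquad\|R\|\le\sqrt n\,cC^2\delta.$$
Set $V=e^{\lambda t}V^0$. Gronwall's inequality gives
$$\|\Phi(T)-e^{\lambda T}E(T)\|\le C'\int_0^T\|R\|\,dt,$$
where $C'$ does not depend on $r$ or $\delta$. Taking $\delta$ small proves the first claim.

For the second claim, the bounds on $E$ and $R$ remain valid, but $V^0$ may be unbounded. For $0<\mu\le1/(2\lambda_0)$, solve $\mu\dot{\tilde E}=E-\tilde E$ with $\tilde E(0)=I$. Writing $k(t)=\mu^{-1}e^{-t/\mu}$, we have
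$$\tilde E=e^{-t/\mu}I+k*E,\qquad\dot{\tilde E}=k*\dot E,\qquad\|\tilde E(t)\|\le3\sqrt n\,Ce^{-\lambda_0t}.$$
Let $B^+$ be the pseudoinverse of $B$, and set $\tilde V=B^+(\dot{\tilde E}-A\tilde E)$. This is causal, and is bounded in terms of $\mu$ because $\dot{\tilde E}=(E-\tilde E)/\mu$. Then $\dot{\tilde E}=A\tilde E+B\tilde V+\tilde R$, where
$$\tilde R(t)=(I-BB^+)\Big(\int_0^tk(t-s)\big(A(s)-A(t)\big)E(s)\,ds-e^{-t/\mu}A(t)+(k*R)(t)\Big).$$
Here $A$ depends only on $x^*$, so it is Lipschitz in time, uniformly in $r$. Hence $\int_0^T\|\tilde R\|\,dt=O(\mu+\delta)$. The previous argument now applies to $(\tilde E,\tilde V)$. ∎

**Theorem 4.** *Suppose (H) holds and (1) is $\lambda_0$-trackable on $S\times U$. Then for every $\lambda\in[0,\lambda_0)$ there is a dual functional of rate $\lambda$. For some $T$, its value at time $t$ depends only on $t$ and the reference on $[t-T,t]$.*

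*In particular, if (H) holds on $\mathbb R^n\times\mathbb R^m$, then (3) can be achieved causally for all references, all $e_0$ and some $\lambda>0$ if and only if there is a dual functional of positive rate.*

*Proof.* On each interval $[jT,(j+1)T)$, apply Lemma 3 to the reference shifted by $jT$. With $\omega=2(c+\lambda)$, set
$$W=\Phi\Phi^T+\tfrac12e^{\omega(t-(j+1)T)}I,\qquad Z=V\Phi^T.$$
By (5), the pair $(\Phi\Phi^T,Z)$ satisfies (4) with equality. The second term of $W$ satisfies (4) with $Z=0$, since $\mathrm{He}(A)+2\lambda I\preceq\omega I$. Their sum therefore satisfies (4).

At the end of an interval, $W\preceq(\frac1{16}+\frac12)I$. At the start of the next, $W\succeq I$. Thus the jumps have the required sign. Gronwall's inequality gives the uniform upper bounds, and the second term of $W$ gives the lower bound. The last statement follows from Theorem 1 and Lemma 2. ∎

## VI. A Structured Functional

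The functional of Theorem 4 is as irregular as the controller from which it came. We now define a class which can be searched numerically.

Let $X$ be compact and let $U$ be a polytope with vertices $u_1,\dots,u_q$. Fix continuous weights $\varphi_a(u)\ge0$ with $\sum_a\varphi_a(u)=1$ and $\sum_a\varphi_a(u)u_a=u$. Write $f_a=F(\cdot,u_a)$ and $A_a=A(\cdot,u_a)$. The optimal rate is
$$\lambda^*=\sup\{\lambda:\ (1)\text{ is }\lambda\text{-trackable on }X_b\times U\text{ for some }b>0\},$$
with $\lambda^*=0$ if the set is empty.

Fix a memory length $L\ge0$ and a number $\gamma>0$. The variables are a scalar $\rho\ge0$ and symmetric $C^1$ matrices $W_\sigma(x)$, one for each $\sigma\in[q]^L$. Define
$$D_{\sigma,a}=\mathrm{He}(A_aW_\sigma)+2\lambda W_\sigma-\rho BB^T-\partial_{f_a}W_\sigma-\gamma(W_{\sigma\cdot a}-W_\sigma).$$
We require
$$W_\sigma\succ0\quad\text{and}\quad D_{\sigma,a}\prec0\quad\text{on }X,\qquad\sigma\in[q]^L,\ a\in[q].\tag{6}$$

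For $L=0$, the last term of $D_{\sigma,a}$ vanishes. By Finsler's lemma and compactness, (6) is then the time-invariant CCM condition (2) on $X\times U$.

The matrices are combined using the filter
$$\dot p_\tau=\gamma\sum_{(\sigma,a):\,\sigma\cdot a=\tau}\varphi_a(u^*)\,p_\sigma-\gamma p_\tau,\qquad\tau\in[q]^L,\tag{7}$$
started from a fixed probability vector.

**Lemma 5.** *If (6) holds with $\lambda\ge0$, then $\lambda<\lambda^*$. Moreover, a rate larger than $\lambda$ is achieved by*
$$u=u^*-\frac\rho2B(x^*)^T\Big(\sum_\sigma p_\sigma W_\sigma(x^*)\Big)^{-1}(x-x^*).\tag{8}$$

*Proof.* By compactness, (6) holds on some $X_b$ with some $\lambda_1>\lambda$ in place of $\lambda$. Equation (7) preserves nonnegativity and $\sum_\tau p_\tau=1$. Set $W=\sum_\sigma p_\sigma W_\sigma(x^*)$ and $Z=-\frac\rho2B^T$. These are causal and satisfy the required uniform bounds.

Since $F$ is affine in $u$, we have $\dot x^*=\sum_a\varphi_af_a$ and $A=\sum_a\varphi_aA_a$. Hence
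$$\dot W=\sum_{\sigma,a}p_\sigma\varphi_a\big(\partial_{f_a}W_\sigma+\gamma(W_{\sigma\cdot a}-W_\sigma)\big).$$
The left side of (4), at rate $\lambda_1$, is therefore $\sum_{\sigma,a}p_\sigma\varphi_aD_{\sigma,a}\prec0$. Theorem 1 completes the proof. ∎

**Lyapunov-Krasovskii form.** If $L\ge1$ and $u^*$ is defined on the whole past, then (7) has the solution
$$p_\sigma(t)=\int_{0<s_L<\dots<s_1}\gamma^Le^{-\gamma s_1}\prod_{j=1}^L\varphi_{\sigma_j}\big(u^*(t-s_j)\big)\,ds.$$
Thus $W$ is a multiple integral over the input history, covering a window of length about $L/\gamma$. The Lyapunov functional is $e^TW^{-1}e$.

## VII. The Structured Condition Is Necessary and Sufficient

We now prove the converse of Lemma 5. The first difficulty is that references may leave $X$. We deal with this by adding artificial damping away from $X$.

**Lemma 6.** *Let $0\le\lambda<\lambda^*$. There are an integer $T$, a constant $C_1$, and smooth functions $\hat f_a,\hat B,G_a$ on $\mathbb R^n$ with the following properties. The functions and all their derivatives are bounded, and near $X$ they equal $f_a$, $B$ and $A_a+\lambda I$, respectively. For each $y\in\mathbb R^n$, there is a causal rule assigning to each piecewise constant signal $a:[0,T]\to[q]$ a control $V$ with $\|V\|\le C_1$, such that the solution of*
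$$\dot x=\hat f_{a(t)}(x),\quad\dot\Phi=G_{a(t)}(x)\Phi+\hat B(x)V,\quad x(0)=y,\quad\Phi(0)=I\tag{9}$$
*satisfies $\|\Phi(T)\|\le1/4$.*

*Proof.* Choose $b>0$ and $\lambda_0>\lambda$ such that (1) is $\lambda_0$-trackable on $X_{3b}\times U$. Take $T$ and $C_1$ from Lemma 3.

Obtain $\hat f_a$ and $\hat B$ by multiplying $f_a$ and $B$ by a smooth, compactly supported function equal to $1$ near $X_{3b}$. Let $\psi:\mathbb R^n\to[0,1]$ be smooth, with $\psi=0$ on $X_b$ and $\psi=1$ outside $X_{2b}$. For a constant $M$ to be chosen, set
$$G_a=\frac{\partial\hat f_a}{\partial x}+(\lambda-M\psi)I.$$

Let $t_1$ be the first time at which $\operatorname{dist}(x(t),X)\ge3b$, with $t_1=T$ if there is none. If $t_1>0$, then $(x,u_{a(\cdot)})$ is a reference on $[0,t_1]$. Let $V^0$ be the control of Lemma 3 on this interval, and zero afterwards. This rule is causal, because $\min(t_1,t)$ is determined by the signal on $[0,t]$.

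Let $\Phi^0$ solve (9) with $M=0$ and control $V^0$. It is bounded by a constant $C_0$ independent of $y$ and the signal. Define
$$\chi(t)=\exp\Big(-M\int_0^t\psi(x(s))\,ds\Big),\qquad V=\chi V^0.$$
Then $\Phi=\chi\Phi^0$ solves (9).

If $t_1=T$, Lemma 3 gives $\|\Phi(T)\|\le1/4$. Otherwise, let $v_0>0$ bound all $|\hat f_a|$. Then $\psi(x(t))=1$ for $|t-t_1|\le b/v_0$, and so
$$\|\Phi(T)\|\le C_0e^{-M\min(T,\,b/v_0)}.$$
Choose $M$ to make this at most $1/4$. ∎

Next, we make the responses smooth in the state and index them by words. The bounds must not depend on the time step.

**Lemma 7.** *In the setting of Lemma 6, there is a constant $C_2$ with the following property. For each integer $\gamma\ge1$, let $h=1/\gamma$ and $N=\gamma T$. There are functions $\Psi_w:\mathbb R^n\to\mathbb R^{n\times n}$, for $|w|\le N$, such that:*

1. *$\Psi_w$ and its first two derivatives are bounded by $C_2$.*
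2. *$\Psi_\emptyset=I$, and $\|\Psi_w\|\le1/2$ if $|w|=N$.*
3. *For $|w|<N$ and $a\in[q]$, there is a matrix $V_{w,a}(x)$ of norm at most $C_1$ with*
$$\big\|\gamma(\Psi_{wa}-\Psi_w)+\partial_{\hat f_a}\Psi_w-G_a\Psi_w-\hat BV_{w,a}\big\|\le C_2h.\tag{10}$$

*Proof.* Let $\{\chi_i\}$ be a smooth, nonnegative partition of unity on $\mathbb R^n$ made of lattice translates of one function, with $\chi_i$ supported within distance $\delta$ of a point $y_i$. For a given signal, let $V_i$ be the control which Lemma 6 assigns at $y_i$. From the initial point $y$, apply the causal control
$$V=\sum_i\chi_i(y)V_i.$$

The response is $\Phi=\sum_i\chi_i(y)\Phi_i$, where $\Phi_i$ solves (9) from $y$ with control $V_i$. By Gronwall's inequality, moving the initial point from $y_i$ to $y$ changes $\Phi_i(T)$ by $O(|y-y_i|)$, uniformly in the signal. We may therefore fix $\delta$, independently of $\gamma$, so that $\|\Phi(T)\|\le1/2$ for every $y$ and every signal.

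For a word $w$ of length $k$, use a signal equal to $w_j$ on $[(j-1)h,jh)$ for $j\le k$. Let $\xi_w(y)=x(kh)$, which defines a diffeomorphism of $\mathbb R^n$. Define $\Psi_w$ by
$$\Psi_w(\xi_w(y))=\Phi(kh).$$
By causality, this does not depend on the signal after time $kh$. Property 2 is immediate.

For Property 1, differentiate (9) twice in $y$, and do the same for the backward flow $\xi_w^{-1}$. The resulting equations have coefficients bounded independently of the signal and of $\gamma$, and the horizon is at most $T$. Gronwall's inequality and the chain rule give the bound.

For Property 3, fix $x$ and follow the trajectory which has the word $wa$ and ends at $x$. One step earlier, it is at
$$x'=x-h\hat f_a(x)+O(h^2),$$
and the response there is $\Psi_w(x')$. Let $V_{w,a}(x)$ be the mean of $V$ over the last step. Integrating (9) over that step gives
$$\Psi_{wa}(x)=\Psi_w(x')+h\big(G_a(x)\Psi_w(x)+\hat B(x)V_{w,a}(x)\big)+O(h^2).$$
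By Property 1, $\Psi_w(x')=\Psi_w(x)-h\,\partial_{\hat f_a}\Psi_w(x)+O(h^2)$. This proves (10). ∎

**Theorem 8.** *Let $X$ be compact, $U$ a polytope and $\lambda\ge0$. The following are equivalent.*

*(a) $\lambda<\lambda^*$.*

*(b) Conditions (6) have a $C^1$ solution for some $L$ and $\gamma$.*

*(c) For every sufficiently large integer $\gamma$, Conditions (6) have a polynomial solution with $L=\gamma^2$.*

*If $B$ is constant, $\lambda^*$ is unchanged when the input term is deleted from (3).*

*Proof.* Clearly (c) implies (b), and (b) implies (a) by Lemma 5. Assume (a), and take $\Psi_w$ from Lemma 7. All $O(h)$ terms below are uniform in $x$, the words and $\gamma$.

Let $\Pi_w=\Psi_w\Psi_w^T$. Since $\Psi_{wa}-\Psi_w=O(h)$, Equation (10) gives
$$\gamma(\Pi_{wa}-\Pi_w)+\partial_{\hat f_a}\Pi_w=\mathrm{He}\big(G_a\Pi_w+\hat BV_{w,a}\Psi_w^T\big)+O(h).\tag{11}$$
Set $L=N-1$. For $\sigma\in[q]^L$, define
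$$W_\sigma=h\sum_{k=0}^L\Pi_{\sigma[k]},\qquad Y_{\sigma,a}=h\sum_{k=0}^LV_{\sigma[k],a}\Psi_{\sigma[k]}^T.$$
The term $k=0$ shows that $W_\sigma\succeq hI$. Since $h(L+1)=T$, we also have $\|Y_{\sigma,a}\|\le TC_1C_2$.

For $k<L$, we have $(\sigma\cdot a)[k+1]=\sigma[k]a$. Shifting the index of summation therefore gives
$$W_{\sigma\cdot a}=h(I-\Pi_{\sigma a})+h\sum_{k=0}^L\Pi_{\sigma[k]a}.$$
Multiply (11) by $h$ and sum over $w=\sigma[0],\dots,\sigma[L]$. This yields
$$\gamma(W_{\sigma\cdot a}-W_\sigma)+\partial_{\hat f_a}W_\sigma=I-\Pi_{\sigma a}+\mathrm{He}(G_aW_\sigma+\hat BY_{\sigma,a})+O(h).$$

The word $\sigma a$ has length $N$, so $\Pi_{\sigma a}\preceq I/4$. On $X$, we have $\hat f_a=f_a$, $\hat B=B$ and $G_a=A_a+\lambda I$. Hence, for $\rho>0$,
$$\begin{aligned}
D_{\sigma,a}&=-(I-\Pi_{\sigma a})-\mathrm{He}(BY_{\sigma,a})-\rho BB^T+O(h)\\
&\preceq-\tfrac34I+\rho^{-1}Y_{\sigma,a}^TY_{\sigma,a}+O(h).
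\end{aligned}$$
Take $\rho=8(TC_1C_2)^2+1$. For all large $\gamma$, we obtain $D_{\sigma,a}\preceq-I/2$ on $X$.

There are finitely many inequalities in (6), and they are strict on a compact set. They therefore persist when each $W_\sigma$ is replaced by a symmetric polynomial matrix sufficiently close to it in $C^1$.

A solution with memory $L$ gives a solution with any larger memory, by ignoring the older letters. Since $\gamma^2\ge\gamma T-1$ for $\gamma\ge T$, this proves (c).

Finally, trackability entered this argument only through Lemma 3. When $B$ is constant, that lemma needs only the state bound. The state bound at a rate above $\lambda$ thus implies (c), and hence (a). ∎

In particular, every rate below $\lambda^*$ is attained by the finite-dimensional controller (7)–(8), however complicated the controllers in the definition of $\lambda^*$ may be.

## VIII. SOS Conditions for Exponential Tracking

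Suppose now that $f$ and $B$ are polynomial and that
$$X=\{x:g_j(x)\ge0,\ j=1,\dots,J\},$$
where the $g_j$ are polynomials and one of them is $R^2-|x|^2$. Let $\Xi_d$ be the cone of matrices $S_0+\sum_jg_jS_j$, where the $S_j$ are SOS matrices of degree at most $2d$. Membership in $\Xi_d$ is an LMI constraint.

We use the matrix Positivstellensatz of Scherer and Hol [17]: a symmetric polynomial matrix which is positive definite on such a set $X$ belongs to $\Xi_d$ for some $d$.

**Theorem 9.** *Let $\lambda\ge0$. Then $\lambda<\lambda^*$ if and only if, for some integers $\gamma,d\ge1$ and $L=\gamma^2$, there are $\rho\ge0$ and symmetric polynomial matrices $W_\sigma$ of degree at most $2d$ with*
$$W_\sigma-I\in\Xi_d,\qquad-D_{\sigma,a}-I\in\Xi_d,\qquad\sigma\in[q]^L,\ a\in[q].\tag{12}$$

*Proof.* Conditions (12) imply (6), so Lemma 5 gives sufficiency. Conversely, take a polynomial solution from Theorem 8. Since (6) is homogeneous in $(W_\sigma,\rho)$, we may scale it so that $W_\sigma-I$ and $-D_{\sigma,a}-I$ are positive definite on $X$. The Positivstellensatz then gives (12). ∎

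For fixed $\lambda,\gamma,d$, Conditions (12) form a semidefinite program. Enumerating $(\gamma,d)$ with $\lambda=0$ produces a controller after finitely many programs exactly when $\lambda^*>0$. The number of constraints grows like $q^{L+1}$, and we make no claim of efficiency.

## IX. Memory Cannot Be Removed

Stable switched systems need not have a common quadratic Lyapunov function [18]. We use this phenomenon in two examples, both based on
$$\dot z=A_{\theta(t)}z,\qquad A_\theta=\begin{bmatrix}-\nu&-1\\1+k\theta&-\nu\end{bmatrix},\qquad|\theta(t)|\le1,\tag{13}$$
where $\nu>0$ and $0<k<1$.

Let $\vartheta$ be the polar angle of $z$. Then
$$\frac d{dt}\log|z|=-\nu+k\theta\sin\vartheta\cos\vartheta,\qquad\dot\vartheta=1+k\theta\cos^2\vartheta>0.$$
The mean of $|\sin\vartheta\cos\vartheta|$ is $1/\pi$. There is therefore a periodic function $w$ with $w'=k(1/\pi-|\sin\vartheta\cos\vartheta|)$, and $|w'|\le k/\pi$. For $\ell=\log|z|+w(\vartheta)$, we obtain
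$$\dot\ell\le-\nu+\frac{k(1+k)}\pi\quad\text{for every signal }\theta,\tag{14}$$
$$\dot\ell\ge-\nu+\frac{k(1-k)}\pi\quad\text{for }\theta=\operatorname{sign}(\sin\vartheta\cos\vartheta).\tag{15}$$

**Example A.** We first show that the converse for ordinary CCMs is false.

**Theorem 10.** *The system*
$$\dot x_1=-\tfrac1{20}x_1-x_2,\qquad\dot x_2=x_1-\tfrac1{20}x_2+\tfrac18\sin x_1\sin x_3,\qquad\dot x_3=u$$
*satisfies (3) with $\lambda=1/200$, for all references and all initial errors, under the feedback $u=u^*-(x_3-x_3^*)$. It has no CCM, even with rate zero and time dependence.*

*Proof.* Let $e=x-x^*$. Then $e_3(t)=e^{-t}e_3(0)$, and
$$\sin x_1\sin x_3-\sin x_1^*\sin x_3^*=\theta(t)e_1+d(t),\qquad|\theta|\le1,\quad|d|\le|e_3|.$$
Thus $(e_1,e_2)$ solves (13) with $\nu=1/20$, $k=1/8$ and forcing bounded by $|e_3|$. The right side of (14) is $-1/20+9/(64\pi)<-1/200$. Variation of constants gives (3).

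Suppose $W$ satisfies (2), and let $P(x_3,t)$ be its upper-left $2\times2$ block on the axis $x_1=x_2=0$. On this axis, (2) implies
$$\mathrm{He}(A_{\sin x_3}P)-\partial_tP-u\,\partial_{x_3}P\prec0\quad\text{for all }u\in\mathbb R.$$
Hence $P$ does not depend on $x_3$. Average over $[0,t]$ and take a limit point as $t\to\infty$. The uniform bounds on $W$ give a constant $P\succ0$ with $\mathrm{He}(A_\theta P)\preceq0$ for all $|\theta|\le1$.

Evaluating this form at $(1,\pm1)^T$ gives
$$Q_\pm(\theta):=-2\nu(P_{11}+P_{22})+2k\theta P_{12}\pm2\big((1+k\theta)P_{11}-P_{22}-2\nu P_{12}\big)\le0.$$
The inequality $Q_+(1)+Q_-(-1)\le0$ gives $P_{22}\ge\frac32P_{11}$. The inequality $Q_-(0)\le0$, together with $2|P_{12}|\le P_{11}+P_{22}$, gives $P_{22}\le\frac{11}9P_{11}$. These are incompatible, since $P_{11}>0$. ∎

This system satisfies (H) globally, so Theorem 4 does provide a dual functional for it.

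**Example B.** Next, we show that the hierarchy cannot be truncated. Related algebraic obstructions for discrete-time switched systems appear in [19], [20].

**Theorem 11.** *For every $L$, there are $\nu$ and $k$ such that the planar bilinear system $\dot x=A_ux$, with $U=[-1,1]$, has the following property. For every compact $X$ containing the origin, $\lambda^*>0$, but (6) with $\lambda=0$ and memory $L$ is infeasible for every $\gamma$.*

*Proof.* At $x=0$, both $B$ and the $f_a$ vanish. There, (6) asks for constant matrices with
$$W_\sigma\succ0,\qquad\mathrm{He}(A_aW_\sigma)\prec\gamma(W_{\sigma\cdot a}-W_\sigma),\tag{16}$$
where $A_a$ ranges over the two matrices (13) with $\theta=\pm1$.

Let $\mathcal K$ be the set of $\kappa>0$ such that, for all sufficiently small $\nu>0$ and $k=\kappa\nu$, Conditions (16) are feasible for some $\gamma>0$. This set is defined by a first-order formula with rational coefficients. By the Tarski-Seidenberg theorem, it is a finite union of points and intervals with algebraic endpoints.

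If (16) is feasible, the computation in Lemma 5 shows that $z^T(\sum_\sigma p_\sigma W_\sigma)^{-1}z$ is nonincreasing along (13). All solutions are then bounded. For $\kappa>\pi$ and small $\nu$, however, (15) gives an unbounded solution. Hence $\mathcal K\subset(0,\pi]$.

Since $\pi$ is transcendental, there is a $\kappa\in(0,\pi)$ outside $\mathcal K$. For this $\kappa$, Conditions (16) fail for arbitrarily small $\nu$. For all small $\nu$, (14) shows that (13) is uniformly exponentially stable. The choice $u=u^*$ then achieves (3), so $\lambda^*>0$. ∎

## X. Conclusion

We have shown that exponential tracking under causal feedback has an exact convex characterization. Ordinary control contraction metrics do not provide it, but metrics whose inverse depends on the history of the reference do. On compact sets, this dependence can be realized by a finite filter, and for polynomial systems the resulting SOS hierarchy recovers the optimal decay rate.

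The global result requires (H), which forces $B$ to be constant when the inputs are unbounded. The results on compact sets hold for every smooth control-affine system. We have not treated output feedback or controllers with preview of the reference, and reducing the exponential size of the hierarchy remains open.
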